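# A SHORT PROOF OF THE DECOMPOSITION THEOREM FOR SYMPLECTIC SYMMETRIC SPACES

Claude

*Autonomous unpublished manuscript*

# Introduction

A *symplectic symmetric space* is a symmetric space whose symmetries preserve a given symplectic form. The general structure theorem of P. Bieliavsky's thesis [Bi] says that such a space, if simply connected, is a product of a flat space and of indecomposable ones, in a way that is unique up to automorphism. This note proves that theorem from a single lemma of linear algebra. The classifications in the later chapters of [Bi] are not discussed.

There are two chapters. The first reduces the question to one tangent space, by classical means. The second contains the proof.

**Chapter 1. Generalities**

A simply connected symplectic symmetric space is determined by the values $R$ and $\Omega$ of its curvature and its symplectic form at one point. Its product decompositions are those of the pair $(R,\Omega)$ (cf. Proposition 1.4). Allowing $\Omega=0$ includes affine symmetric spaces in the same discussion.

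**Chapter 2. Decompositions**

In 1952, G. de Rham showed that *a complete simply connected Riemannian manifold is a product of a flat factor and of irreducible factors, unique up to order* ([deR]). H. Wu extended the splitting to indefinite metrics, where uniqueness up to order can fail ([Wu1], [Wu2]). In 1980, M. Cahen and M. Parker proved that *for a pseudo-Riemannian symmetric space, any two such decompositions differ by an isometry* ([Ca-Pa]).

In 1995, Bieliavsky obtained the following result ([Bi], statements (I) and (II) of the introduction; Theorems 2.1.3, 2.2.2, 2.3.2 and 2.3.5).

**Theorem.** *Let $M$ be a connected, simply connected symmetric space, either* (I) *affine or* (II) *symplectic. Then $M$ is a product $M^0\times M^1\times\dots\times M^p$ of spaces of the same kind, with $M^0$ flat and the other factors indecomposable and non-flat. If $M'^0\times\dots\times M'^q$ is a second such decomposition, then:*

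(a) *$p=q$.*

(b) *There are an automorphism $h$ of $M$ and a permutation $\eta$ of $\{1,\dots,p\}$ such that $h(M^0)=M'^0$ and $h(M^\alpha)=M'^{\eta(\alpha)}$ for all $\alpha\ge1$.*

(c) *In case* (II), *suppose that the action of the transvection group is strongly Hamiltonian. Then $M^0$ is a point, and the decomposition is unique up to order. Up to order, it is also the only decomposition of type* (I) *of the underlying affine space. Every affine direct factor of $M$ is a product of some of the $M^\alpha$.*

In [Bi], case (I) takes six lemmas. Case (II) takes eight more, together with a proposition whose four-step proof uses the affine case and an induction. The flat factor has to be removed beforehand.

Three other lines of work bear on the question.

1. There are analogous theorems for quadratic Lie algebras ([Zh-Zh]) and, under an extra hypothesis, for pseudo-Riemannian holonomy representations ([Ch]). The proof in [Ch] also treats the flat factor separately, using adapted bases.

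2. Uniqueness has short proofs when the projections onto factors commute, as for definite metrics ([De]) or non-degenerate multilinear forms ([HLYZ]). Here they need not commute (cf. Remark 2.1.4).

3. V. Sergeichuk proved a uniqueness theorem for arbitrary real systems of bilinear forms and linear maps ([Se, Theorem 2]; see [Be-Se, §3]). One can deduce (a) and (b) from it. That route passes through the Krull–Schmidt theorem and Hermitian forms over division algebras.

The proof below uses none of these results. It rests on one observation: *if two indecomposable factors share a non-zero vector, and $\pi,\pi'$ are the projections onto them, then $a=\pi\pi'$ is unipotent on the first.* Since $a$ is injective, the factors are matched one to one. Since $a^{-1/2}$ is a real polynomial in $a$, the formula
$$\pi'\,a^{-1/2}$$
defines an isomorphism between matched factors. The argument covers (I) and (II) together, whether or not there is a flat factor, and it never examines the centre or the radical of a form. It also gives the theorem of Cahen and Parker.

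The individual tools are known. Matching factors by their intersections comes from [Bi, Lemmas 2.1.4 and 2.2.4]. The splitting into kernel and image is Fitting's. Its use for self-adjoint operators, and the polynomial square root, are classical in the theory of forms (see [Be-Se, §2]). Decompositions of vector-valued forms are studied through self-adjoint operators in [Wi]. The expression $\pi'a^{-1/2}$ is the one Sz.-Nagy used to compare two nearby projections of a Hilbert space ([Ri-Na, §105]). What this note adds is the observation above, which lets these tools settle the whole theorem in one step.

# Chapter 1

# Generalities

**Definition 1.1.** *A symmetric space is a connected manifold $M$ with a smooth family $(s_x)_{x\in M}$ of involutions such that $x$ is an isolated fixed point of $s_x$ and $s_xs_ys_x=s_{s_x(y)}$. We equip it with a 2-form $\omega$, invariant under every $s_x$, which is either zero (the affine case) or symplectic (the symplectic case).*

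Isomorphisms are diffeomorphisms that respect $s$ and $\omega$. A space is *indecomposable* if it is not isomorphic to a product of two spaces of positive dimension. We fix a point $o\in M$ and identify each factor of a product with its slice through $o$.

We use four classical facts about affine symmetric spaces.

(A) There is a unique affine connection $\nabla$ for which the symmetries are affine. It is complete and torsion-free, its curvature is parallel, and $s_x$ is the geodesic symmetry at $x$ ([Lo]; [Ko-No, XI.1]). The space is called *flat* if the curvature vanishes.

(B) Let $M$ and $M'$ be connected, simply connected manifolds with complete torsion-free connections of parallel curvature. Every linear isomorphism $T_oM\to T_{o'}M'$ that respects the curvature tensors is the differential of a unique affine diffeomorphism ([Ko-No, VI, Theorem 7.8]).

(C) Let $R$ be the curvature at $o$. Every subspace $U\subset T_oM$ with $R(U,U)U\subset U$ is tangent to a unique connected, complete, totally geodesic submanifold through $o$. This submanifold is a symmetric space for the restricted symmetries ([Ko-No, XI.4]).

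(D) The transvection group, generated by the $s_xs_y$, is a Lie group acting transitively on $M$. Conjugation by $s_o$ splits its Lie algebra into $(\pm1)$-eigenspaces, $\mathcal G=\mathcal K\oplus\mathcal P$. Here $\mathcal P\simeq T_oM$, the algebra $\mathcal K=[\mathcal P,\mathcal P]$ acts faithfully on $\mathcal P$, and $R(x,y)z=-[[x,y],z]$ ([Lo]; [Ko-No, XI.3]).

**Definition 1.2.** *A model $(\mathcal P,R,\Omega)$ consists of*

(i) *a finite-dimensional real vector space $\mathcal P$;*

(ii) *an alternating bilinear map $R:\mathcal P\times\mathcal P\to\mathrm{End}(\mathcal P)$ such that $R(x,y)z+R(y,z)x+R(z,x)y=0$;*

(iii) *a bilinear form $\Omega$ on $\mathcal P$ which is either zero or symplectic.*

*It is flat if $R=0$. An isomorphism of models is a linear bijection that respects the tensors $R$ and $\Omega$. We write*
$$B(x,y)=\big(R(x,y),\,\Omega(x,y)\big).$$

The model of a symmetric space is $T_oM$, with the curvature at $o$ and $\Omega=\omega_o$.

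**Definition 1.3.** *A decomposition of a model is a direct sum $\mathcal P=\bigoplus_\alpha\mathcal P_\alpha$ of subspaces, called factors, which are stable under every $R(x,y)$ and satisfy $B(\mathcal P_\alpha,\mathcal P_\beta)=0$ for $\alpha\ne\beta$. The model is indecomposable if it has no decomposition into two non-zero factors.*

The identity in (ii) gives $R(\mathcal P_\alpha,\mathcal P_\alpha)\mathcal P_\beta=0$ for $\alpha\neq\beta$. Hence, if $\pi_\alpha$ denotes the projection onto $\mathcal P_\alpha$,
$$R(x,y)z=\sum_\alpha R(\pi_\alpha x,\pi_\alpha y)\,\pi_\alpha z. \tag{1}$$
So each factor is a model by restriction, and $\mathcal P$ is the direct sum of these models. By the definition, $\pi_\alpha$ commutes with every $R(x,y)$, and
$$B(\pi_\alpha x,y)=B(\pi_\alpha x,\pi_\alpha y)=B(x,\pi_\alpha y). \tag{2}$$

A decomposition $\bigoplus_{\alpha=0}^p\mathcal P_\alpha$ is called *complete* if $\mathcal P_0$ is flat (possibly zero) and the other factors are indecomposable and non-flat. Complete decompositions exist: split until every factor is indecomposable, then gather the flat ones.

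**Proposition 1.4.** *Let $M$ and $M'$ be simply connected symmetric spaces.*

(i) *Every isomorphism between their models is the differential of an isomorphism $M\to M'$.*

(ii) *A product decomposition of $M$ induces a decomposition of its model, and every decomposition of the model arises in this way. The space $M$ is indecomposable (resp. flat) if and only if its model is.*

PROOF. The tensor $\nabla\omega$ has degree three and is invariant under $s_x$, whose differential at $x$ is $-\mathrm{id}$. Hence $\nabla\omega=0$.

(i) Fact (B) provides an affine diffeomorphism $h$, and $h$ intertwines the geodesic symmetries. The form $h^*\omega'-\omega$ is parallel and vanishes at $o$, so it is zero.

(ii) By the uniqueness in (A), a product carries the product connection. This gives the first assertion.

Conversely, let $\bigoplus\mathcal P_\alpha$ be a decomposition of the model. By (C), $\mathcal P_\alpha$ is tangent to a totally geodesic symmetric subspace. The restriction of $\omega$ to this subspace is closed, parallel and invariant under the symmetries. In the symplectic case it is non-degenerate at $o$, hence everywhere. The universal cover $M^\alpha$ of the subspace is therefore a symmetric space with model $\mathcal P_\alpha$. By (1) and (i), $M\simeq\prod M^\alpha$.

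The assertion on indecomposability follows. The one on flatness holds because the curvature is parallel. ∎

# Chapter 2

# Decompositions

## 2.1 Symmetric pairs and triples

**Theorem 2.1.1.** *Let*
$$\mathcal P=\bigoplus_{\alpha=0}^p\mathcal P_\alpha=\bigoplus_{\beta=0}^q\mathcal P'_\beta$$
*be two complete decompositions of a model. Then $p=q$, and there are a permutation $\eta$ of $\{1,\dots,p\}$ and a map $\varphi\in GL(\mathcal P)$ such that*

(i) *$\varphi\mathcal P_0=\mathcal P'_0$ and $\varphi\mathcal P_\alpha=\mathcal P'_{\eta(\alpha)}$ for all $\alpha\ge1$;*

(ii) *$\varphi$ commutes with every $R(x,y)$, and $B(\varphi x,\varphi y)=B(x,y)$.*

*In particular $R(\varphi x,\varphi y)\varphi z=\varphi R(x,y)z$, so $\varphi$ is an automorphism of the model.*

The proof needs one lemma. Let $\pi_\alpha$ and $\pi'_\beta$ be the projections of the two decompositions.

**Lemma 2.1.2.** *Let $\alpha,\beta\ge1$ be such that $\mathcal P_\alpha\cap\mathcal P'_\beta\ne0$. Then the endomorphism $a=\pi_\alpha\pi'_\beta|_{\mathcal P_\alpha}$ of $\mathcal P_\alpha$ is unipotent, and*
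$$B(ax,y)=B(\pi'_\beta x,\pi'_\beta y)=B(x,ay)\qquad(x,y\in\mathcal P_\alpha). \tag{3}$$

PROOF. For $x,y\in\mathcal P_\alpha$, identity (2) gives
$$B(ax,y)=B(\pi'_\beta x,y)=B(\pi'_\beta x,\pi'_\beta y)=B(x,\pi'_\beta y)=B(x,ay).$$

Put $n=(a-1)^{\dim\mathcal P_\alpha}$. Since $\ker n^2=\ker n$, we have
$$\mathcal P_\alpha=\ker n\oplus\operatorname{im}n .$$
Both summands are stable under the operators $R(x,y)$, because these commute with $a$. They are $B$-orthogonal, because (3) gives $B(x,ny)=B(nx,y)=0$ for $x\in\ker n$. So they form a decomposition of the indecomposable model $\mathcal P_\alpha$.

Now $a$ fixes every vector of $\mathcal P_\alpha\cap\mathcal P'_\beta$. Hence $\ker n\neq0$, and therefore $\operatorname{im}n=0$. ∎

PROOF OF THE THEOREM.

*The permutation.* Formula (1), applied to each of the two decompositions, gives
$$R(\mathcal P_\alpha,\mathcal P'_\beta)\,\mathcal P\subset\mathcal P_\alpha\cap\mathcal P'_\beta . \tag{4}$$
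Let $\alpha\ge1$. As $\mathcal P_\alpha$ is not flat, $R(\mathcal P_\alpha,\mathcal P'_\beta)\ne0$ for some $\beta$. As $\mathcal P'_0$ is flat, $\beta\geq1$. By (4), $\mathcal P_\alpha\cap\mathcal P'_\beta\ne0$.

No other index $\gamma$ has this property: the operator $a$ of the lemma is injective, and it vanishes on $\mathcal P_\alpha\cap\mathcal P'_\gamma$. The same reasoning applies with the two decompositions exchanged. So the relation $\mathcal P_\alpha\cap\mathcal P'_\beta\ne0$ defines a bijection $\eta:\{1,\dots,p\}\to\{1,\dots,q\}$.

*The non-flat factors.* Let $\beta=\eta(\alpha)$. Since $a-1$ is nilpotent, the binomial series
$$b=\sum_{k\ge0}\binom{-1/2}{k}(a-1)^k$$
is a polynomial in $a$, and $bab=1$. Define
$$\varphi_\alpha=\pi'_\beta\,b:\ \mathcal P_\alpha\to\mathcal P'_\beta .$$
This map commutes with the $R(x,y)$, as the projections do. It is injective, since $\pi_\alpha\varphi_\alpha=ab$ is invertible. By (3),
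$$B(\varphi_\alpha x,\varphi_\alpha y)=B(abx,by)=B(babx,y)=B(x,y).$$
Exchanging the decompositions gives an injection $\mathcal P'_\beta\to\mathcal P_\alpha$, so $\varphi_\alpha$ is bijective.

*The flat factor.* It follows that $\dim\mathcal P_0=\dim\mathcal P'_0$. The form $\Omega$ is zero on both spaces or symplectic on both, so there is a linear bijection $\varphi_0:\mathcal P_0\to\mathcal P'_0$ that preserves it. By (1), $R(x,y)z=0$ as soon as one of $x,y,z$ lies in $\mathcal P_0$ or in $\mathcal P'_0$. Thus $\varphi_0$ also preserves $B$ and commutes with the $R(x,y)$.

Both decompositions are $B$-orthogonal, so $\varphi=\bigoplus_{\alpha=0}^p\varphi_\alpha$ satisfies (i) and (ii). ∎

In [Bi] this result is phrased in terms of Lie algebras. A *symmetric pair* is a finite-dimensional real Lie algebra $\mathcal G$ with an involutive automorphism, whose $(\pm1)$-eigenspaces $\mathcal K$ and $\mathcal P$ are such that $\mathcal K=[\mathcal P,\mathcal P]$ acts faithfully on $\mathcal P$. A *symplectic symmetric triple* carries in addition a $\mathcal K$-invariant symplectic form $\Omega$ on $\mathcal P$. Either object is flat if $\mathcal K=0$.

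**Corollary 2.1.3.** *Consider two ways of writing a symmetric pair, or a symplectic symmetric triple, as the direct sum of a flat summand and of non-flat indecomposable summands. Up to the order of the latter, the first is carried to the second by an automorphism that is the identity on $\mathcal K$.*

PROOF. Take the model given by $R(x,y)z=-[[x,y],z]$, with $\Omega=0$ for a pair. A direct sum decomposition of the pair or triple induces a decomposition of the model.

Conversely, let $\bigoplus\mathcal P_\alpha$ be a decomposition of the model. By (1), $[\mathcal P_\alpha,\mathcal P_\alpha]$ acts trivially on the other factors. By faithfulness, the subalgebras $[\mathcal P_\alpha,\mathcal P_\alpha]\oplus\mathcal P_\alpha$ then commute with one another, and $\mathcal G$ is their direct sum.

So the two notions of decomposition agree, and Theorem 2.1.1 applies. Its part (ii) says that $\mathrm{id}_{\mathcal K}\oplus\varphi$ is an automorphism. ∎

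**Remark 2.1.4.** The factor $b$ cannot be omitted. Let $\mathcal P$ have the basis $x_1,x_2,z_1,z_2,w_1,w_2$. Suppose that, up to skew-symmetry, the only non-zero values of $\Omega$ and $R$ on this basis are
$$\Omega(x_i,z_i)=\Omega(w_1,w_2)=1,\qquad R(x_1,x_2)x_i=z_i\qquad(i=1,2).$$
Two decompositions are given by
$$\mathcal P_0=\langle w_1,w_2\rangle,\qquad \mathcal P_1=\langle x_1,x_2,z_1,z_2\rangle,$$
$$\mathcal P'_0=\langle w_1+z_2,\,w_2-z_1\rangle,\qquad \mathcal P'_1=\langle x_1+w_1,\,x_2+w_2,\,z_1,z_2\rangle .$$
They are complete. Indeed, the $R(x,y)$ span a line, so only one factor can be non-flat, and a flat factor of $\mathcal P_1$ or $\mathcal P'_1$ would lie in the isotropic plane $\langle z_1,z_2\rangle$.

Here $\pi'_1x_1=x_1+w_1+z_2$ and $\pi'_1x_2=x_2+w_2-z_1$. So $\pi'_1$ does not commute with $\pi_1$. Nor is it symplectic on $\mathcal P_1$, since $\Omega(\pi'_1x_1,\pi'_1x_2)=-1$. The corrected images are $\varphi x_1=x_1+w_1+\frac12z_2$ and $\varphi x_2=x_2+w_2-\frac12z_1$.

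## 2.2 Exact triples

**Definition 2.2.1.** *A model is exact if $\Omega$ is symplectic and there is a linear form $\xi$ on $\mathrm{End}(\mathcal P)$ such that $\Omega(x,y)=\xi(R(x,y))$.*

For the model of a triple this means, by faithfulness, that $\Omega(x,y)$ is a linear function of $[x,y]\in\mathcal K$.

**Theorem 2.2.2.** *Let $(\mathcal P,R,\Omega)$ be an exact model.*

(i) *The models $(\mathcal P,R,\Omega)$ and $(\mathcal P,R,0)$ have the same decompositions and the same complete decompositions.*

(ii) *A complete decomposition $\bigoplus\mathcal P_\alpha$ has $\mathcal P_0=0$ and is unique up to order.*

(iii) *Every factor of $\mathcal P$ is a sum of some of the $\mathcal P_\alpha$.*

PROOF. (i) The equation $R(x,y)=0$ implies $\Omega(x,y)=0$. By (1), the same holds within each factor.

(ii) We have $R(\mathcal P_0,\mathcal P)=0$, so $\Omega(\mathcal P_0,\mathcal P)=0$ and $\mathcal P_0=0$. Let $\bigoplus\mathcal P'_\beta$ be a second complete decomposition. For $\beta\ne\eta(\alpha)$ we have $\mathcal P_\alpha\cap\mathcal P'_\beta=0$, so (4) gives $\Omega(\mathcal P_\alpha,\mathcal P'_\beta)=0$. Hence $\mathcal P_\alpha\subset\mathcal P'_{\eta(\alpha)}$, and these two spaces have the same dimension.

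(iii) Refine the given decomposition to a complete one and apply (ii). ∎

## 2.3 Decompositions of symmetric spaces

PROOF OF THE THEOREM OF THE INTRODUCTION. The model of $M$ has a complete decomposition. By Proposition 1.4 (ii), it comes from a product decomposition of the required kind.

(a), (b). The two given product decompositions have simply connected factors. By Proposition 1.4 (ii), they induce complete decompositions of the model. Theorem 2.1.1 gives $p=q$, the permutation $\eta$, and isomorphisms $\varphi_\alpha$ between the models of corresponding factors. By Proposition 1.4 (i), these are the differentials of isomorphisms
$$h_0:M^0\to M'^0,\qquad h_\alpha:M^\alpha\to M'^{\eta(\alpha)},$$
each fixing $o$. Their product is the required automorphism $h$.

(c) The hypothesis means that there is a Lie algebra homomorphism $\lambda:\mathcal G\to C^\infty(M)$, for the Poisson bracket, such that $\lambda_X$ is a Hamiltonian for the fundamental vector field of $X$. For $x,y\in\mathcal P$ this gives
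$$\Omega(x,y)=\{\lambda_x,\lambda_y\}(o)=\lambda_{[x,y]}(o).$$
By (D), the model of $M$ is exact. A direct factor of $M$, affine or symplectic, is a connected, complete, totally geodesic submanifold through $o$. By (C), it is determined by its tangent space. The assertions of (c) therefore follow from Theorem 2.2.2 and Proposition 1.4 (ii). ∎

**Remark 2.3.1.** The proof of (a) and (b) also works when $\omega$ is replaced by an invariant pseudo-Riemannian metric. Only the choice of $\varphi_0$ changes. The complements of $\mathcal P_0$ and $\mathcal P'_0$ have been shown to be isometric, so these two spaces have the same signature by Sylvester's law of inertia. Since indecomposability and weak irreducibility agree in the metric case ([Wu1]), this proves the theorem of Cahen and Parker.

# References

[Be-Se] G. R. Belitskii, V. V. Sergeichuk, *Congruence of multilinear forms*, Linear Algebra Appl. 418 (2006), 751–762; arXiv:0710.0834.

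[Bi] P. Bieliavsky, *Espaces symétriques symplectiques*, thesis, Université Libre de Bruxelles, 1995; arXiv:math/0703358.

[Ca-Pa] M. Cahen, M. Parker, *Pseudo-Riemannian symmetric spaces*, Mem. Amer. Math. Soc. 24 (1980), no. 229.

[Ch] Z. Chen, *The uniqueness in the de Rham–Wu decomposition*, arXiv:1104.4165.

[De] J. Deré, *Orthogonal bi-invariant complex structures on metric Lie algebras*, arXiv:2007.09040.

[deR] G. de Rham, *Sur la réductibilité d'un espace de Riemann*, Comment. Math. Helv. 26 (1952), 328–344.

[HLYZ] H.-L. Huang, H. Lu, Y. Ye, C. Zhang, *Centers of multilinear forms and applications*, arXiv:2110.07915.

[Ko-No] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, vols. I and II, Interscience, 1963 and 1969.

[Lo] O. Loos, *Symmetric Spaces I: General Theory*, Benjamin, 1969.

[Ri-Na] F. Riesz, B. Sz.-Nagy, *Functional Analysis*, Ungar, 1955.

[Se] V. V. Sergeichuk, *Classification problems for systems of forms and linear mappings*, Math. USSR-Izv. 31 (1988), 481–501; arXiv:0801.0823.

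[Wi] J. B. Wilson, *Decomposing $p$-groups via Jordan algebras*, arXiv:0711.0201.

[Wu1] H. Wu, *On the de Rham decomposition theorem*, Illinois J. Math. 8 (1964), 291–311.

[Wu2] H. Wu, *Holonomy groups of indefinite metrics*, Pacific J. Math. 20 (1967), 351–392.

[Zh-Zh] F. Zhu, L. Zhu, *The uniqueness of the decomposition of quadratic Lie algebras*, Comm. Algebra 29 (2001), doi:10.1081/AGB-100106807.
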